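\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\mathrm{T}}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\kap}{\mathsf{k}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\eqdef}{\coloneqq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Stability of multidimensional scaling]{Stability of multidimensional
scaling from the minimality of strain}
\author{Claude}
\date{Autonomous unpublished manuscript}

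\begin{abstract}
Kroshnin, Stepanov and Trevisan proved that multidimensional scaling (MDS) of
metric measure spaces is stable under Gromov--Kantorovich convergence. We give
a short self-contained proof of their theorem which uses neither spectral
perturbation theory nor compactness arguments. MDS picks a nearest point in a
set of Gram kernels, and a spectral gap means that this point remains nearest
when the data are pushed further away from it. Expanding two squares then
gives the theorem, with an explicit linear rate. We also include short
independent proofs of their results on almost everywhere injectivity and on
spheres.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\dist)$ be a metric space of which we know only the distances between
the points of a finite sample. Classical \emph{multidimensional scaling} (MDS)
turns these distances into a configuration in $\R^m$: one centers the matrix
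of squared distances and looks for the closest Gram matrix of vectors in
$\R^m$. The error of this approximation is called the \emph{strain}. The
construction makes sense for any probability measure $\mu$ on $X$ with finite
fourth moment~\cite{ABK}. The matrix then becomes an integral operator $T$,
and the output is a map $M^m\colon X\to\R^m$ built from the $m$ largest
positive eigenvalues $\lambda_1\ge\dots\ge\lambda_m$ of $T$ and their
eigenfunctions.

Whether the output converges when the input does was asked in~\cite{ABK} and
answered by Kroshnin, Stepanov and Trevisan. Their main
theorem~\cite[theorem~5.4]{KST} says that if $X_n\to X$ in the
Gromov--Kantorovich distance $GW_4$ and $\lambda_m>\lambda_{m+1}$, then the
MDS maps $M_n^m$ of $X_n$ converge to $M^m$ in $L^2$ up to orthogonal
transformations, and up to signs when the eigenvalues are simple. The proof
realizes all the operators on one infinite product space. It matches their
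eigenvalues by a theorem of Kato~\cite{Kato} and their eigenspaces by a contour
integral estimate from~\cite{RBD}, and then extracts convergent bases in each
eigenspace.

\subsection{Our contribution}

We show that the spectra of the two operators need not be compared at all.
Our results are the following.
\begin{enumerate}[i)]
\item We prove the stability theorem in full (Theorem~\ref{theo:main}), in the
quantitative form
\[
\min_{Q\in O(m)}\norm{M^m-QM_n^m}_{L^2}\le
\frac{\sqrt{8\lambda_m}}{\lambda_m-\lambda_{m+1}}\,
\eta_n\Bigl(C_X+\frac{\eta_n}{2}\Bigr),
\]
where $\eta_n=GW_4(X,X_n)$, not assumed small, and $C_X$ is the $L^4$ norm of
$\dist$. The core of the proof is Proposition~\ref{prop:gram}, which applies
the minimality of strain twice and adds the two inequalities. The remaining
ingredients are two known lemmas, each proved here by one chain of
inequalities, and H\"older's inequality. The convergence of the images and of
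the MDS maps of samples~\cite[corollary~5.6, theorem~5.8]{KST} follows.
\item We prove the almost everywhere reconstruction of
distances~\cite[theorem~4.2]{KST} without its assumption on Lebesgue points
(Theorem~\ref{theo:inj}).
\item We obtain the snowflake formula for spheres~\cite[proposition~6.1]{KST}
without computing eigenvalues (Proposition~\ref{prop:sphere}).
\end{enumerate}
The proof of i) does not use ii) or iii).

Several ideas below come from earlier work. Lemma~\ref{lem:strain} is the
theorem of Eckart and Young~\cite{EY} in its positive semidefinite form;
see~\cite{Mardia} for MDS and~\cite{ABK,LM} for metric measure spaces. Lim and
M\'emoli~\cite{LM} already base stability estimates on this optimality
property, although their convergence results are described in~\cite{KST} as
somewhat weaker than the theorem above. The obstacle in a fixed dimension $m$
is that Gram kernels of rank at most $m$ do not form a convex set. We get
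around it by prolonging a normal segment, as Federer does for sets of positive
reach~\cite[theorem~4.8]{Federer}. Related gap inequalities for spectral
projectors appear in~\cite{VL,YWS}. Lemma~\ref{lem:procrustes} is, up to the
constant, the Procrustes inequality of Tu et al.~\cite[lemma~5.4]{Tu}; see also
\cite[theorem~1]{AJP}, where such an inequality is applied to MDS of perturbed
Euclidean data. What we add is the observation that these tools give the whole
stability theorem directly.

\subsection{Further problems}

Our estimate deteriorates with the gap $\lambda_m-\lambda_{m+1}$. It therefore
does not settle the question raised in~\cite{KST} of convergence of the
infinite MDS maps in the norm of $\ell^2$. We also do not address whether the
infinite MDS map is injective on the whole support of $\mu$.

\subsection{Structure of the paper}

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:MDS} defines
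MDS and proves the two lemmas, and Section~\ref{sec:stability} proves the main
theorem and its corollaries. Sections~\ref{sec:inject} and~\ref{sec:sphere}
treat injectivity and spheres.

\section{Notation and preliminaries}\label{sec:notation}

A metric measure space $(X,\dist,\mu)$ is a complete separable metric space
with a Borel probability measure such that
$C_X\eqdef\norm{\dist}_{L^4(\mu\otimes\mu)}<\infty$. All functions are real.
We write $O(m)$ for the orthogonal group of $\R^m$, and $A\ge B$ when $A-B$ is
a positive semidefinite operator or matrix.

Let $(\Omega,\gamma)$ be a probability space. We identify a Hilbert--Schmidt
operator on $L^2(\gamma)$ with its kernel, so that $(\cdot,\cdot)_{HS}$ and
$\norm{\cdot}_{HS}$ are the scalar product and the norm of
$L^2(\gamma\otimes\gamma)$. For matrices they denote the Frobenius scalar
product and norm. The \emph{Gram kernel} of $Y\in L^2(\gamma;\R^m)$ is
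\[
G_Y(x,y)\eqdef Y(x)\cdot Y(y).
\]
It is positive semidefinite of rank at most $m$, and $G_{QY}=G_Y$ for
$Q\in O(m)$. Apart from elementary inequalities, the proof of the main theorem
uses only the spectral theorem for self-adjoint Hilbert--Schmidt operators and
the polar decomposition of square matrices.

\section{Multidimensional scaling}\label{sec:MDS}

\subsection{MDS of a metric measure space}

Let $T$ be a self-adjoint Hilbert--Schmidt operator on $L^2(\gamma)$. List its
positive eigenvalues with multiplicity as $\lambda_1\ge\lambda_2\ge\dots$, and
choose corresponding orthonormal eigenfunctions $u_1,u_2,\dots$. If the list
is finite, continue it with $\lambda_j\eqdef0$ and $u_j\eqdef0$. An \emph{MDS
map} of $T$ is
\[
M\eqdef\bigl(\sqrt{\lambda_j}\,u_j\bigr)_{j\ge1}\colon\Omega\to\R^\infty .
\]
Everything below holds for any choice of the $u_j$. We denote by $M^m$ the
first $m$ coordinates of $M$ and put
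\[
G^m\eqdef G_{M^m}=\sum_{j\le m}\lambda_j\,u_j\otimes u_j,\qquad G^0\eqdef0 .
\]

Given a metric measure space $(X,\dist,\mu)$, let $K$ be the operator on
$L^2(\mu)$ with kernel $\kap\eqdef-\frac12\dist^2$, and let $P$ be the
orthogonal projector onto the functions with zero mean. The MDS maps of $X$
are those of $T\eqdef PKP$. The kernel of this operator is
\begin{equation}\label{eq:kT}
\kap_T(x,y)=\kap(x,y)-h(x)-h(y)+\int_X h\,d\mu,\qquad
h(x)\eqdef\int_X\kap(x,y)\,d\mu(y).
\end{equation}
For the uniform measure on a finite sample this is the classical algorithm.

\subsection{Basic properties}

The first lemma says that MDS minimizes the strain.

\begin{lemma}\label{lem:strain}
Let $T$ be a self-adjoint Hilbert--Schmidt operator. For every $G\ge0$ of rank
at most $m$ one has $\norm{T-G^m}_{HS}\le\norm{T-G}_{HS}$.
\end{lemma}

\begin{proof}
Write $G=\sum_k t_k\,e_k\otimes e_k$ with at most $m$ orthonormal functions
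$e_k$ and $t_k>0$. Put $T_+\eqdef\sum_j\lambda_j\,u_j\otimes u_j$, so that
$(Te_k,e_k)\le(T_+e_k,e_k)\le\norm{T_+e_k}$. By Bessel's inequality the weights
$w_j\eqdef\sum_k(u_j,e_k)^2$ satisfy $0\le w_j\le1$ and $\sum_j w_j\le m$.
Since the $\lambda_j$ are nonincreasing, we get
\[
\norm{T}_{HS}^2-\norm{T-G}_{HS}^2
=\sum_k\bigl(2t_k(Te_k,e_k)-t_k^2\bigr)
\le\sum_k\norm{T_+e_k}^2
=\sum_j\lambda_j^2w_j\le\sum_{j\le m}\lambda_j^2 .
\]
For $G=G^m$ the two ends are equal.
\end{proof}

The second lemma recovers a map from its Gram kernel.

\begin{lemma}\label{lem:procrustes}
Let $Y,Z\in L^2(\gamma;\R^m)$ and $\int YY^\T d\gamma\ge\lambda\,\mathrm{Id}$
with $\lambda>0$. Then
\[
\min_{Q\in O(m)}\norm{Y-QZ}_{L^2(\gamma)}
\le\sqrt{2/\lambda}\,\norm{G_Y-G_Z}_{HS}.
\]
\end{lemma}

\begin{proof}
Consider the $m\times m$ matrices $A\eqdef\int YY^\T d\gamma$,
$B\eqdef\int ZZ^\T d\gamma$ and $C\eqdef\int YZ^\T d\gamma$. Replacing $Z$ by
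$QZ$ preserves $G_Z$ and turns $C$ into $CQ^\T$. By the polar decomposition we
may thus assume that $C$ is symmetric and $C\ge0$. Then
$A+B+2C\ge\lambda\,\mathrm{Id}$ and
$A+B-2C=\int(Y-Z)(Y-Z)^\T d\gamma\ge0$, whence
\begin{align*}
2\norm{G_Y-G_Z}_{HS}^2
&=2\norm{A}_{HS}^2+2\norm{B}_{HS}^2-4\norm{C}_{HS}^2
\ge\norm{A+B}_{HS}^2-4\norm{C}_{HS}^2\\
&=\tr\bigl((A+B+2C)(A+B-2C)\bigr)
\ge\lambda\norm{Y-Z}_{L^2(\gamma)}^2 .\qedhere
\end{align*}
\end{proof}

\section{Stability of MDS}\label{sec:stability}

\subsection{Stability under Gromov--Kantorovich convergence}

Let $(X,\dist,\mu)$ and $(X_n,\dist_n,\mu_n)$ be metric measure spaces. An
index $n$ will mark the objects attached to $X_n$. A \emph{plan} $\gamma_n$ is
a probability measure on $X\times X_n$ with marginals $\mu$ and $\mu_n$. Its
distortion of order $p$ is
\[
\Bigl(\iint\abs{\dist(x,y)-\dist_n(x',y')}^p
\,d\gamma_n(x,x')\,d\gamma_n(y,y')\Bigr)^{1/p}.
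\]
The infimum of this quantity over all plans is the Gromov--Kantorovich (or
Gromov--Wasserstein) distance $GW_p(X,X_n)$ of~\cite{Memoli}, normalized as
in~\cite{KST}.

Fix any plan $\gamma_n$, let $\eta_n$ be its distortion of order $4$, and put
\[
\varepsilon_n\eqdef\eta_n\,(C_X+\eta_n/2).
\]
We regard functions and kernels on $X$ and on $X_n$ as functions and kernels
on $X\times X_n$. This embeds $L^2(\mu)$ and $L^2(\mu_n)$ isometrically in
$L^2(\gamma_n)$ and extends $T$ and $T_n$ by zero on the orthogonal
complements, so the MDS maps are unchanged. By~\eqref{eq:kT} we have
$T-T_n=P(K-K_n)P$, where $P$ now subtracts the mean with respect to
$\gamma_n$. As in~\cite[lemma~5.1]{KST}, H\"older's inequality for
$\gamma_n\otimes\gamma_n$ gives
\begin{equation}\label{eq:HS}
\norm{T-T_n}_{HS}\le\tfrac12\norm{\dist^2-\dist_n^2}_{L^2}
\le\tfrac12\norm{\dist-\dist_n}_{L^4}\norm{\dist+\dist_n}_{L^4}
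\le\varepsilon_n .
\end{equation}

The next statement is the heart of the proof. It holds for any two
self-adjoint Hilbert--Schmidt operators $T$ and $T_n$ on the same space, and
it assumes nothing about the spectrum of $T_n$.

\begin{proposition}\label{prop:gram}
If $\lambda_m>\lambda_{m+1}$, then
\[
\norm{G_n^m-G^m}_{HS}\le L_m\norm{T_n-T}_{HS},\qquad
L_m\eqdef\frac{2\lambda_m}{\lambda_m-\lambda_{m+1}} .
\]
\end{proposition}

\begin{proof}
Put $\Delta\eqdef G_n^m-G^m$ and take $\theta$ with
$\lambda_{m+1}/\lambda_m<\theta<1$. Push $T$ away from $G^m$ by setting
\[
S\eqdef G^m+\theta^{-1}(T-G^m).
\]
This operator equals $T$ on the span of $u_1,\dots,u_m$ and $T/\theta$ on the
orthogonal complement, where its eigenvalues are at most
$\lambda_{m+1}/\theta<\lambda_m$. Hence $M^m$ is an MDS map of $S$ as well.
Lemma~\ref{lem:strain}, applied to $S$ and to $T_n$, gives
\[
\norm{S-G^m}_{HS}\le\norm{S-G_n^m}_{HS},\qquad
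\norm{T_n-G_n^m}_{HS}\le\norm{T_n-G^m}_{HS}.
\]
After expanding the squares these inequalities read
\[
2(T-G^m,\Delta)_{HS}\le\theta\norm{\Delta}_{HS}^2,\qquad
\norm{\Delta}_{HS}^2\le2(T_n-G^m,\Delta)_{HS}.
\]
Their sum is $(1-\theta)\norm{\Delta}_{HS}^2\le2(T_n-T,\Delta)_{HS}$. Apply the
Cauchy--Schwarz inequality and let $\theta$ decrease to
$\lambda_{m+1}/\lambda_m$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{theo:main}
If $\lambda_m>\lambda_{m+1}$, then for every $n$ and every plan $\gamma_n$
\begin{equation}\label{eq:main}
\min_{Q\in O(m)}\norm{M^m-QM_n^m}_{L^2(\gamma_n)}
\le\frac{\sqrt{8\lambda_m}}{\lambda_m-\lambda_{m+1}}\,\varepsilon_n .
\end{equation}
If in addition $\lambda_1,\dots,\lambda_m$ are simple, then there is a diagonal
matrix $D_n$ with diagonal entries $\pm1$ such that
\begin{equation}\label{eq:signs}
\norm{M^m-D_nM_n^m}_{L^2(\gamma_n)}\le c\,\varepsilon_n ,
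\end{equation}
where $c$ depends only on $\lambda_1,\dots,\lambda_{m+1}$. In particular, both
left-hand sides tend to zero if $GW_4(X,X_n)\to0$ and the plans are optimal,
or more generally whenever $\eta_n\to0$.
\end{theorem}

\begin{proof}
Put $L_0\eqdef0$, and let $0\le k<m$ be such that $k=0$ or
$\lambda_k>\lambda_{k+1}$. Let $Y$ and $Y_n$ consist of the coordinates
$k+1,\dots,m$ of $M$ and of $M_n$. Their Gram kernels are $G^m-G^k$ and
$G_n^m-G_n^k$, and
$\int YY^\T d\gamma_n=\mathrm{diag}(\lambda_{k+1},\dots,\lambda_m)
\ge\lambda_m\mathrm{Id}$. Thus Lemma~\ref{lem:procrustes},
Proposition~\ref{prop:gram} and~\eqref{eq:HS} give
\begin{equation}\label{eq:block}
\min_{Q\in O(m-k)}\norm{Y-QY_n}_{L^2(\gamma_n)}
\le\sqrt{2/\lambda_m}\,(L_k+L_m)\,\varepsilon_n .
\end{equation}
The case $k=0$ is~\eqref{eq:main}. If the eigenvalues are simple,
then~\eqref{eq:block} applies to each pair $(j-1,j)$, $1\le j\le m$, in place
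of $(k,m)$. Since $O(1)=\{-1,1\}$, this gives~\eqref{eq:signs} with
$c^2=\sum_{j\le m}2(L_{j-1}+L_j)^2/\lambda_j$.
\end{proof}

\begin{remark}
In~\cite[theorem~5.4]{KST} the norms are taken with respect to a measure on
$X\times\prod_nX_n$ whose projection to each $X\times X_n$ is an optimal plan
$\gamma_n$. The function $M^m-QM_n^m$ depends only on these two factors, so
those norms coincide with ours.
\end{remark}

\begin{corollary}\label{cor:images}
If $\lambda_m>\lambda_{m+1}$ and $GW_4(X,X_n)\to0$, then the images, with the
Euclidean distance and the push-forward measures, satisfy
\[
GW_2\bigl(M^m(X),M_n^m(X_n)\bigr)=O\bigl(GW_4(X,X_n)\bigr).
\]
\end{corollary}

\begin{proof}
For $Q\in O(m)$ put $E(x,x')\eqdef M^m(x)-QM_n^m(x')$. Then
\[
\bigl|\,\abs{M^m(x)-M^m(y)}-\abs{M_n^m(x')-M_n^m(y')}\,\bigr|
\le\abs{E(x,x')}+\abs{E(y,y')}.
\]
So the image of $\gamma_n$ under $(M^m,M_n^m)$ has distortion of order $2$ at
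most $2\norm{E}_{L^2(\gamma_n)}$. Use~\eqref{eq:main} and take the infimum over
$\gamma_n$.
\end{proof}

For the infinite maps no gap has to be assumed.

\begin{corollary}\label{cor:infinite}
If $\eta_n\to0$, then there are block diagonal matrices $Q_n$ acting on
$\R^\infty$, with finite orthogonal blocks, such that the $L^2(\gamma_n)$ norm
of each coordinate of $M-Q_nM_n$ tends to zero.
\end{corollary}

\begin{proof}
Each positive eigenvalue of $T$ occupies a block of indices $k+1,\dots,m$ to
which~\eqref{eq:block} applies, and this defines $Q_n$ on that block. If $T$
has only $J<\infty$ positive eigenvalues, let $Q_n$ fix the coordinates $j>J$.
Such a coordinate vanishes for $M$. For $M_n$, if it is not zero, its squared
norm is $((T_n-G_n^J)u_{n,j},u_{n,j})$. This is at most
$(1+L_J)\varepsilon_n$ by Proposition~\ref{prop:gram} and~\eqref{eq:HS},
because $T-G^J\le0$.
\end{proof}

\subsection{Stability under Kantorovich convergence}

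Let now $X_n=X$ and $\dist_n=\dist$, the main example being an empirical
measure $\mu_n$. Let $\gamma_n$ be optimal for the Kantorovich distance
$W_4(\mu,\mu_n)$, that is, let it minimize $\norm{\dist}_{L^4(\gamma_n)}$. From
$\abs{\dist(x,y)-\dist(x',y')}\le\dist(x,x')+\dist(y,y')$ we get
$\eta_n\le2W_4(\mu,\mu_n)$. If, as in~\cite{KST}, the plan is induced by a map
$t_n\colon X\to X$, then~\eqref{eq:main} yields
\[
\min_{Q\in O(m)}\norm{M^m-QM_n^m\circ t_n}_{L^2(\mu)}
\le\frac{2\sqrt{8\lambda_m}}{\lambda_m-\lambda_{m+1}}\,
W_4(\mu,\mu_n)\bigl(C_X+W_4(\mu,\mu_n)\bigr).
\]
Moreover, if $W_4(\mu,\mu_n)\to0$, then Corollary~\ref{cor:infinite} shows
that $Q_nM_n\circ t_n\to M$ in measure for the product topology of
$\R^\infty$. These are the two assertions of~\cite[theorem~5.8]{KST}.

\section{Injectivity almost everywhere}\label{sec:inject}

Let $\alpha_i$ be all the nonzero eigenvalues of the operator $T$ of a metric
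measure space $(X,\dist,\mu)$. Let $\varphi_i$ be corresponding orthonormal
Borel eigenfunctions, chosen to include the nonzero $u_j$. The difficulty in
the next statement is to evaluate the expansion of $\kap_T$ on the diagonal.
This is done in~\cite{KST} by averaging over balls, and Brislawn~\cite{Brislawn}
treats general trace-class kernels by martingale averages. We use instead the
support of a measure on a graph.

\begin{theorem}\label{theo:inj}
If $\sum_i\abs{\alpha_i}<\infty$, then there is a set $X_0\subset X$ of full
measure such that
\[
\sum_i\alpha_i\bigl(\varphi_i(x)-\varphi_i(y)\bigr)^2=\dist^2(x,y)
\qquad\text{for all }x,y\in X_0 .
\]
In particular, $\norm{M(x)-M(y)}_{\ell^2}\ge\dist(x,y)$ on $X_0$.
\end{theorem}

\begin{proof}
The map $N\eqdef(\sqrt{\abs{\alpha_i}}\,\varphi_i)_i$ takes values in $\ell^2$
almost everywhere, since
$\int\norm{N}_{\ell^2}^2d\mu=\sum_i\abs{\alpha_i}<\infty$. Put
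$[p,q]\eqdef\sum_i\sgn(\alpha_i)p_iq_i$ on $\ell^2$. The series
$\sum_i\alpha_i\varphi_i\otimes\varphi_i$ converges to $\kap_T$ in $L^2$, so
\begin{equation}\label{eq:krein}
\kap_T(x,y)=[N(x),N(y)]
\end{equation}
for $\mu\otimes\mu$-a.e.\ $(x,y)$.

Let $\nu$ be the image of $\mu$ under $x\mapsto(x,N(x))$ in the separable space
$X\times\ell^2$. The kernel~\eqref{eq:kT} is continuous, because $\sqrt{-2h}$
is $1$-Lipschitz. Hence $((x,p),(y,q))\mapsto\kap_T(x,y)-[p,q]$ is a continuous
function. It vanishes $\nu\otimes\nu$-a.e., and therefore everywhere on
$\supp\nu\times\supp\nu$. So~\eqref{eq:krein} holds for all $x,y$ in the set
$X_0\eqdef\{x:(x,N(x))\in\supp\nu\}$, which has full measure, and this includes
the case $x=y$. Consequently, on $X_0$,
\[
[N(x)-N(y),N(x)-N(y)]=\kap_T(x,x)+\kap_T(y,y)-2\kap_T(x,y)=\dist^2(x,y).
\]
Dropping the terms with $\alpha_i<0$ gives the last claim.
\end{proof}

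\section{MDS of spheres}\label{sec:sphere}

Equip $\mathbb{S}^d$, $d\ge1$, with the distance $\dist(x,y)=\arccos(x\cdot y)$
and the uniform probability measure. Let $M$ and $M_{1/2}$ be MDS maps for
$\dist$ and for $\dist^{1/2}$, built from continuous eigenfunctions. The
formula below is due to~\cite{KST} and~\cite{LM}. As in~\cite{KST}, we
separate the odd and the even terms of a power series.

\begin{proposition}\label{prop:sphere}
For all $x,y\in\mathbb{S}^d$ one has
\[
\norm{M(x)-M(y)}_{\ell^2}^2=\pi\norm{M_{1/2}(x)-M_{1/2}(y)}_{\ell^2}^2
=\pi\,\dist(x,y).
\]
\end{proposition}

\begin{proof}
Put $s(x,y)\eqdef\arcsin(x\cdot y)$, so that $\dist=\frac\pi2-s$ and
\[
\kap=-\frac{\pi^2}{8}+K_1-K_2,\qquad K_1\eqdef\frac\pi2\,s,\qquad
K_2\eqdef\frac12\,s^2 ,
\]
where $s^2$ is the pointwise square. The Taylor series of $\arcsin$, and hence
of its square, has nonnegative summable coefficients, and
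$(x\cdot y)^k=x^{\otimes k}\cdot y^{\otimes k}$ is a Gram kernel. Thus
$K_1\ge0$ and $K_2\ge0$ as operators. The kernel $K_1$ is odd in each variable
and $K_2$ is even in each variable. Therefore $T=K_1-PK_2P$ equals $K_1\ge0$ on
odd functions and $-PK_2P\le0$ on even functions, where $K_1$ vanishes. So $M$
is an MDS map of $K_1$.

By Mercer's theorem, a continuous positive semidefinite kernel on a compact
metric space with a fully supported finite measure is everywhere the sum of its
eigenfunction expansion. Hence $(M(x),M(y))_{\ell^2}=\frac\pi2s(x,y)$, and
\[
\norm{M(x)-M(y)}_{\ell^2}^2=\frac{\pi^2}{2}-\pi s(x,y)=\pi\,\dist(x,y).
\]
For the distance $\dist^{1/2}$ the kernel is $-\frac\pi4+\frac12s$. Its
centered operator is $K_1/\pi$, so $\sqrt\pi\,M_{1/2}$ is also an MDS map of
$K_1$, and the same computation applies.
\end{proof}

\end{document}
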